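\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{theorem}
\usepackage{hyperref}

\theoremstyle{change}
\newtheorem{definition}{Definition:}[section]
\newtheorem{theorem}[definition]{Theorem:}
\newtheorem{proposition}[definition]{Proposition:}
\newtheorem{lemma}[definition]{Lemma:}
\newtheorem{corollary}[definition]{Corollary:}
{\theorembodyfont{\rmfamily} \newtheorem{remark}[definition]{Remark:}}
{\theorembodyfont{\rmfamily} \newtheorem{example}[definition]{Example:}}
\newenvironment{proof}{{\bf Proof:}}{\qquad\hspace*{\fill}$\Box$\medskip}

\newcommand{\tp}{\operatorname{top}}
\newcommand{\syn}{\operatorname{syn}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\QC}{\mathcal{Q}}
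\newcommand{\UC}{\mathcal{U}}
\newcommand{\Lb}{\mathcal{L}_{\mathrm{b}}}
\newcommand{\hB}{h^{\mathrm{B}}}
\newcommand{\hP}{h^{\mathrm{P}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wB}{\mathbf{w}}
\newcommand{\vB}{\mathbf{v}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{On the variational principle for the entropy of nonautonomous dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the supremum of Kawan's metric entropy over the invariant measure sequences of an arbitrary topological nonautonomous system. It equals the Bowen entropy along a subsequence of times, maximized over all subsequences. This number can vanish while the topological entropy is positive, even for a real-analytic quasi-periodically forced torus map, so the full variational principle is false in general. On uniformly totally bounded state spaces we characterize the systems for which it holds, and we prove that every invariant measure sequence is a fine-scale sequence. For nonstationary subshifts of finite type, the supremum is always attained and is given by a formula in the transition matrices. It equals the topological entropy for every primitive subshift, although all Parry measure sequences may have entropy zero. These results answer two questions of Kawan and Latushkin.
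\end{abstract}

\section{Introduction}

A discrete nonautonomous dynamical system is a sequence of maps $f_n:X_n\to X_{n+1}$ that are applied one after the other. Its topological entropy was defined by Kolyada and Snoha \cite{KSn} and, for varying spaces, by Kolyada, Misiurewicz and Snoha \cite{KMS}. Usually no measure is preserved by all the maps. Kawan \cite{Ka1} therefore worked with \emph{invariant measure sequences} (IMS), i.e., with the successive images $\mu_n$ of an initial probability measure. He defined their metric entropy by means of a class of admissible sequences of partitions and proved that, for equicontinuous systems, it is at most the topological entropy. A system is said to satisfy the \emph{full variational principle} if
\begin{equation}\label{eq_fvp}
  h_{\tp}(f_\infty)=\sup_{\mu_\infty}h(f_\infty,\mu_\infty).
\end{equation}

Kawan and Latushkin \cite{KLa} made two contributions to the problem of deciding when \eqref{eq_fvp} holds. They showed how to compute the metric entropy of an IMS that has admissible partitions of arbitrarily small diameter (a \emph{fine-scale IMS}), and gave several sufficient conditions for this property. They also proved \eqref{eq_fvp} for the nonstationary subshifts of finite type (NSFT's) of Arnoux and Fisher \cite{AFi,Fis} under uniform primitivity, or under certain other conditions in addition to primitivity, by showing that Fisher's Parry measures then have maximal entropy. The survey \cite{Ka2} describes the general problem as completely open.

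Later variational principles concern other quantities. Following Feng and Huang \cite{FHu}, the Bowen and packing entropies of nonautonomous systems have been expressed through integrals of local entropies; see Xu and Zhou \cite{XZh}, Zhang and Zhu \cite{ZZh}, and Chen and Miao \cite{CMi}. Ju \cite{Ju} treats intermediate pressures. Bi\'s \cite{Bis} keeps the topological entropy, but pairs it with an entropy function defined from the pressure by convex duality. None of these results identifies the right-hand side of \eqref{eq_fvp}.

In the first part of this paper we remove the conditions of \cite{KLa} for fine-scale sequences. Every IMS is a fine-scale IMS as soon as the spaces $X_n$ are uniformly totally bounded, which is also necessary. This answers Question (1) of \cite[Sec.~5]{KLa}. We also obtain a formula for the metric entropy in terms of open covers, valid for all systems.

The second part contains our main result. For every topological system,
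\begin{equation*}
  \sup_{\mu_\infty}h(f_\infty,\mu_\infty)=h_{\syn}(f_\infty),
\end{equation*}
where the \emph{synchronized entropy} $h_{\syn}$ is the supremum, over all infinite sets $S\subset\N$, of the Bowen entropy computed with orbit segments whose lengths lie in $S$. It lies between the Bowen entropy and the packing entropy and can differ from both. For uniformly totally bounded spaces we deduce a necessary and sufficient condition for \eqref{eq_fvp} in terms of separated sets. All topologically exact systems satisfy it, with no uniformity in time. On the other hand, \eqref{eq_fvp} fails for a real-analytic map of the torus driven by an irrational rotation.

The third part treats NSFT's. We show that an IMS of maximal metric entropy always exists and compute its entropy from the transition matrices. Primitivity alone implies \eqref{eq_fvp}, but there is a primitive NSFT with topological entropy $\log2$ all of whose Parry measures have entropy zero. Without primitivity \eqref{eq_fvp} can fail. Both phenomena occur with three symbols, and neither occurs with two. This answers Question (4) of \cite[Sec.~5]{KLa}.

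Several of our tools are borrowed. Choosing sets with thin boundaries by a maximal inequality is standard in harmonic analysis \cite{Tol}. The entropy of a cover with respect to a measure is Romagnoli's \cite{Rom}, and Lemma \ref{lem_greedy} is the greedy covering argument of \cite{Lov}. The use of countable decompositions goes back to Tricot \cite{Tri}, and our nested construction of measures is modelled on \cite{JPr,FHu}. In contrast to those constructions, it has to use the same times in all parts of the space. For recent work on dimensions between the Hausdorff and packing dimensions, see \cite{Liu}.

The paper is organized as follows. Section \ref{sec_prelim} fixes the notation. Section \ref{sec_fine} is about fine-scale sequences (Corollary \ref{cor_fine} and Theorem \ref{thm_cover}). Section \ref{sec_vp} contains the variational principle (Theorem \ref{thm_main}), the criterion for \eqref{eq_fvp} (Theorem \ref{thm_crit}) and the analytic counterexample (Theorem \ref{thm_qp}). The results on NSFT's are Theorems \ref{thm_nsft} and \ref{thm_parry} and Corollary \ref{cor_prim} in Section \ref{sec_nsft}. Section \ref{sec_open} lists some remaining questions.

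\section{Preliminaries}\label{sec_prelim}

We use the terminology of \cite{KLa} and the numbering of its arXiv version. A \emph{topological NDS} $(X_\infty,f_\infty)$ consists of nonempty compact metric spaces $(X_n,d_n)$, $n\ge0$, and maps $f_n:X_n\to X_{n+1}$ with a common modulus of continuity. We put $f_0^n:=f_{n-1}\circ\cdots\circ f_0$ and write $f_0^{-n}$ for preimages under this map. For a sequence $\UC_\infty=(\UC_n)_{n\ge0}$ of covers or partitions of the spaces $X_n$, let
\begin{equation*}
  \UC^{(n)}:=\bigvee_{i=0}^{n-1}f_0^{-i}\UC_i .
\end{equation*}
For $Z\subset X_0$, let $N_n(Z,\UC_\infty)$ be the least positive integer $N$ such that $N$ members of $\UC^{(n)}$ suffice to cover $Z$.

We call $\lambda>0$ a \emph{Lebesgue number} of $\UC_\infty$ if, for all $n$, every open $\lambda$-ball in $X_n$ lies in a member of $\UC_n$. Let $\LC$ be the family of sequences of open covers having a Lebesgue number, and let $\Lb\subset\LC$ consist of those with $\sup_n\#\UC_n<\infty$. A set in $X_0$ is \emph{$(n,\ep)$-separated} if its points have mutual distance at least $\ep$ in the metric
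\begin{equation*}
  d^{(n)}(x,y):=\max_{0\le i<n}d_i(f_0^i(x),f_0^i(y)).
\end{equation*}
We write $r_{\sep}(n,\ep,Z)$ for the largest cardinality of such a subset of $Z$. The topological entropy is (see \cite{KSn,KMS})
\begin{equation*}
  h_{\tp}(f_\infty)=\sup_{\UC_\infty\in\LC}\limsup_{n\to\infty}\frac1n\log N_n(X_0,\UC_\infty)
  =\sup_{\ep>0}\limsup_{n\to\infty}\frac1n\log r_{\sep}(n,\ep,X_0).
\end{equation*}
If $\lambda$ is a Lebesgue number of $\UC_\infty$, every open $d^{(n)}$-ball of radius $\lambda$ lies in a member of $\UC^{(n)}$. Hence, for $Z\ne\emptyset$,
\begin{equation}\label{eq_Nsep}
  N_n(Z,\UC_\infty)\le r_{\sep}(n,\lambda,Z).
\end{equation}

The sequence $X_\infty$ is \emph{uniformly totally bounded} if for each $\alpha>0$ there is $m$ such that every $X_n$ is covered by $m$ balls of radius $\alpha$. This is automatic if all $(X_n,d_n)$ coincide. Doubling the radii, we see that $\Lb$ then contains sequences whose members have arbitrarily small diameter, uniformly in $n$. In particular, every element of $\LC$ is then refined by an element of $\Lb$.

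Let $\MC(K)$ be the space of Borel probability measures on a compact metric space $K$, with the weak$^*$ topology. Each $\mu_0\in\MC(X_0)$ generates the IMS $\mu_\infty=(\mu_n)_{n\ge0}$, $\mu_n:=f_0^n\mu_0$. A sequence of Borel partitions $\PC_n=\{P_{n,1},\dots,P_{n,m}\}$, with $m$ independent of $n$ and empty elements allowed, is \emph{admissible} for $\mu_\infty$ if for every $\ep>0$ there are $\delta>0$ and compact sets $K_{n,j}\subset P_{n,j}$ such that, for all $n$,
\begin{enumerate}
\item[(a)] $\mu_n(P_{n,j}\setminus K_{n,j})\le\ep$ for all $j$,
\item[(b)] $d_n(x,y)\ge\delta$ whenever $x\in K_{n,i}$, $y\in K_{n,j}$ and $i\ne j$.
\end{enumerate}
With $H$ denoting Shannon entropy, the \emph{metric entropy} is
\begin{equation*}
  h(f_\infty,\mu_\infty):=\sup_{\PC_\infty\text{ admissible}}\ \limsup_{n\to\infty}\frac1nH_{\mu_0}(\PC^{(n)}).
\end{equation*}
By \cite[Thm.~28]{Ka1}, $h(f_\infty,\mu_\infty)\le h_{\tp}(f_\infty)$. We call $\mu_\infty$ a \emph{fine-scale IMS} if for every $\alpha>0$ there is an admissible sequence all of whose partition elements have diameter at most $\alpha$.

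\section{Fine-scale sequences}\label{sec_fine}

In this section we show that admissible partitions and the covers in $\Lb$ carry the same information. We cut each space along level sets of distance functions, at levels supplied by the following form of the maximal inequality.

\begin{lemma}\label{lem_level}
Let $\rho$ be a Borel probability measure on $\R$ and $\lambda>0$. Then there is $r\in(0,\lambda)$ with $\rho((r-t,r+t))\le8t/\lambda$ for all $t>0$.
\end{lemma}

\begin{proof}
Otherwise every point of $[\lambda/8,7\lambda/8]$ is the center of an open interval $I$ of length less than $\lambda\rho(I)/4$. Take a minimal finite subcover by such intervals. No point lies in three of them, so their total length is less than $\lambda/2$. They cannot cover an interval of length $3\lambda/4$.
\end{proof}

\begin{theorem}\label{thm_refine}
Let $\mu_\infty$ be an IMS of a topological NDS and $\UC_\infty\in\Lb$. Then there is an admissible sequence $\PC_\infty$ such that $\PC_n$ refines $\UC_n$ for all $n$. If $\#\UC_n\le m$ and $\lambda$ is a Lebesgue number, one can achieve $\#\PC_n\le m$ and $\delta=\lambda\ep/(4m)$ in the definition of admissibility.
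\end{theorem}

\begin{proof}
Fix $n$ and write $\UC_n=\{U_1,\dots,U_m\}$, with repetitions if necessary. The functions
\begin{equation*}
  \varphi_j(x):=\min\{\lambda,\dist(x,X_n\setminus U_j)\},\qquad \dist(x,\emptyset):=\infty,
\end{equation*}
are $1$-Lipschitz, and at each point at least one of them equals $\lambda$. Let $r_j\in(0,\lambda)$ be given by Lemma \ref{lem_level} for the image of $\mu_n$ under $\varphi_j$. The sets
\begin{equation*}
  P_{n,j}:=\{x:\varphi_j(x)>r_j\text{ and }\varphi_i(x)\le r_i\text{ for all }i<j\}\subset U_j
\end{equation*}
form a Borel partition of $X_n$. Given $\ep>0$, put $t:=\lambda\ep/(8m)$ and
\begin{equation*}
  G:=\{x:|\varphi_j(x)-r_j|\ge t\text{ for all }j\},\qquad K_{n,j}:=P_{n,j}\cap G.
\end{equation*}
Then $\mu_n(X_n\setminus G)\le8mt/\lambda=\ep$, which gives (a). The set $K_{n,j}$ is compact, because it consists of the points of $G$ with $\varphi_j\ge r_j+t$ and $\varphi_i\le r_i-t$ for $i<j$. If $i<j$, $x\in K_{n,i}$ and $y\in K_{n,j}$, then $d_n(x,y)\ge\varphi_i(x)-\varphi_i(y)\ge2t$. This gives (b) with $\delta=2t$.
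\end{proof}

\begin{corollary}\label{cor_fine}
For a topological NDS the following are equivalent:
\begin{enumerate}
\item[(i)] $X_\infty$ is uniformly totally bounded.
\item[(ii)] Some IMS is a fine-scale IMS.
\item[(iii)] Every IMS is a fine-scale IMS.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm_refine}, applied to covers of small diameter, shows that (i) implies (iii). Clearly (iii) implies (ii). Finally, (ii) implies (i) because admissible sequences have bounded cardinality.
\end{proof}

\begin{remark}
On uniformly totally bounded spaces, the entropy formula \cite[Thm.~3.3]{KLa} and the product theorems \cite[Prop.~3.5(iii) and 3.17]{KLa} therefore apply to every IMS. It is essential that the levels $r_j$ may depend on $n$: by \cite[Prop.~3.16]{KLa}, there is an IMS on the interval for which no constant sequence of partitions into short subintervals is admissible.
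\end{remark}

For $\UC_\infty\in\Lb$ we put, as in \cite{Rom},
\begin{equation*}
  H_{\mu_0}(\UC^{(n)}):=\inf_{\QC}H_{\mu_0}(\QC),\qquad
  h(f_\infty,\mu_\infty;\UC_\infty):=\limsup_{n\to\infty}\frac1nH_{\mu_0}(\UC^{(n)}),
\end{equation*}
where $\QC$ runs through the finite Borel partitions of $X_0$ that refine $\UC^{(n)}$. The next result needs no assumption on the spaces or on the measures.

\begin{theorem}\label{thm_cover}
Every IMS of a topological NDS satisfies
\begin{equation*}
  h(f_\infty,\mu_\infty)=\sup_{\UC_\infty\in\Lb}h(f_\infty,\mu_\infty;\UC_\infty).
\end{equation*}
\end{theorem}

\begin{proof}
The inequality ``$\ge$'' follows from Theorem \ref{thm_refine}. For the converse, let $\PC_\infty$ be admissible with $m\ge2$ elements and let $0<\eta<1/2$. Choose $K_{n,j}$ and $\delta$ for $\ep=\eta/m$, and let $\UC_n$ consist of the open sets
\begin{equation*}
  U_{n,j}:=X_n\setminus\bigcup_{i\ne j}K_{n,i},\qquad j=1,\dots,m.
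\end{equation*}
An open ball of radius $\delta/2$ meets at most one $K_{n,i}$, so $\UC_\infty\in\Lb$.

Let $\QC$ refine $\UC^{(n)}$ and fix $i<n$. For each $Q\in\QC$ choose $j(Q)$ with $f_0^i(Q)\subset U_{i,j(Q)}$. If $x\in Q$ and $f_0^i(x)\in\bigcup_jK_{i,j}$, then $f_0^i(x)\in P_{i,j(Q)}$. Thus $\QC$ determines $f_0^{-i}\PC_i$ outside a set of $\mu_0$-measure at most $\eta$. Fano's inequality gives
\begin{equation*}
  H_{\mu_0}(f_0^{-i}\PC_i|\QC)\le\omega(\eta):=-\eta\log\eta-(1-\eta)\log(1-\eta)+\eta\log m.
\end{equation*}
Summing over $i$ and taking the infimum over $\QC$, we obtain $H_{\mu_0}(\PC^{(n)})\le H_{\mu_0}(\UC^{(n)})+n\omega(\eta)$. Since $\omega(\eta)\to0$ as $\eta\to0$, the assertion follows.
\end{proof}

\section{The variational principle}\label{sec_vp}

\subsection{The supremum of the metric entropies}

We first introduce the topological quantity that replaces $h_{\tp}$. It is Bowen's dimension-like entropy \cite{Bow}, except that the lengths of the orbit segments are taken from a set that is prescribed for the whole space.

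\begin{definition}
Let $\UC_\infty\in\Lb$ and let $S\subset\N$ be infinite. We denote by $\hB_S(f_\infty;\UC_\infty)$ the infimum of all $s>0$ with the following property: for every $\gamma>0$ there is an at most countable cover of $X_0$ by sets $V_j\in\UC^{(n_j)}$ with $n_j\in S$ and $\sum_je^{-sn_j}<\gamma$. The \emph{synchronized entropy} is
\begin{equation*}
  h_{\syn}(f_\infty):=\sup_{\UC_\infty\in\Lb}\ \sup_{S}\ \hB_S(f_\infty;\UC_\infty).
\end{equation*}
\end{definition}

We also use a description by covering numbers. Put
\begin{equation*}
  c_S(Z):=\liminf_{n\in S,\ n\to\infty}\frac1n\log N_n(Z,\UC_\infty),\qquad
  h_S(f_\infty;\UC_\infty):=\inf_{X_0=\bigcup_jZ_j}\ \sup_j\,c_S(Z_j),
\end{equation*}
where the infimum runs over all countable covers of $X_0$ by arbitrary sets. For comparison, we define
\begin{align*}
  \hB(f_\infty)&:=\sup_{\UC_\infty\in\Lb}\hB_{\N}(f_\infty;\UC_\infty),\\
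  \hP(f_\infty)&:=\sup_{\UC_\infty\in\Lb}\ \inf_{X_0=\bigcup_jZ_j}\ \sup_j\ \limsup_{n\to\infty}\frac1n\log N_n(Z_j,\UC_\infty).
\end{align*}
On uniformly totally bounded spaces these are the cover forms of the Bowen entropy and of the packing entropy. We only use them as defined here.

Fix $\UC_\infty\in\Lb$ with $\#\UC_n\le m$, $m\ge2$. Let $\BC_n$ be the partition of $X_0$ generated by the sets $f_0^{-i}U$ with $U\in\UC_i$ and $i<n$, and let $\BC_0:=\{X_0\}$. Then $\#\BC_n\le2^{mn}$, the partition $\BC_{n+1}$ refines $\BC_n$, and every member of $\UC^{(n)}$ is a union of atoms of $\BC_n$.

\begin{lemma}\label{lem_greedy}
Let $Z\subset X_0$, $0<\theta<1$ and $N_n(Z,\UC_\infty)>1+mn/\theta$. Then there is a nonempty finite set $E\subset Z$ with $\#(E\cap V)\le\theta\,\#E$ for all $V\in\UC^{(n)}$.
\end{lemma}

\begin{proof}
Let $E_0\subset Z$ contain one point from each atom of $\BC_n$ that meets $Z$. Members of $\UC^{(n)}$ that cover $E_0$ also cover $Z$. If the assertion fails, every nonempty subset of $E_0$ has more than a fraction $\theta$ of its points in some $V\in\UC^{(n)}$. Remove such sets $V$ successively from $E_0$. After at most $\lceil mn/\theta\rceil$ steps no more than $e^{-mn}2^{mn}<1$ points remain. Hence $N_n(Z,\UC_\infty)\le\lceil mn/\theta\rceil$, a contradiction.
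\end{proof}

Let $F(\UC_\infty)$ be the supremum of all $s\ge0$ for which there are $\nu\in\MC(X_0)$ and an infinite set $S\subset\N$ with
\begin{equation}\label{eq_frost}
  \nu(V)\le e^{-sn}\qquad\text{for all }n\in S\text{ and }V\in\UC^{(n)}.
\end{equation}
The variational principle already holds for each single sequence of covers.

\begin{proposition}\label{prop_local}
For every $\UC_\infty\in\Lb$,
\begin{equation*}
  \sup_{\mu_\infty}h(f_\infty,\mu_\infty;\UC_\infty)=\sup_S\hB_S(f_\infty;\UC_\infty)=\sup_Sh_S(f_\infty;\UC_\infty)=F(\UC_\infty).
\end{equation*}
\end{proposition}

\begin{proof}
We drop $f_\infty$ and $\UC_\infty$ from the notation, and write $h(\mu_\infty)$ for $h(f_\infty,\mu_\infty;\UC_\infty)$. The proof proceeds in three steps.

\emph{Step 1: $F\le\sup h(\mu_\infty)$ and $F\le\sup_S\hB_S\le\sup_Sh_S$.} Suppose that \eqref{eq_frost} holds. For $n\in S$, all elements of a partition refining $\UC^{(n)}$ have measure at most $e^{-sn}$, so $H_\nu(\UC^{(n)})\ge sn$. Moreover, every cover of $X_0$ by sets $V_j\in\UC^{(n_j)}$, $n_j\in S$, satisfies $\sum_je^{-sn_j}\ge\sum_j\nu(V_j)\ge1$, so $\hB_S\ge s$.

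Next, let $X_0=\bigcup_{j\ge1}Z_j$ with $c_S(Z_j)<s$ for all $j$. Given $\gamma>0$, we can choose $n_j\in S$ with $N_{n_j}(Z_j)e^{-sn_j}<\gamma2^{-j}$. Joining the corresponding covers of the $Z_j$ shows that $\hB_S\le s$. Hence $\hB_S\le h_S$.

\emph{Step 2: $h(\mu_\infty)\le\sup_Sh_S$ for every IMS.} Let $0<s<s'<h(\mu_\infty)$. For each $n$, select $V_1,V_2,\ldots\in\UC^{(n)}$ for as long as possible, subject to
\begin{equation*}
  \mu_0\Big(V_i\setminus\bigcup_{j<i}V_j\Big)>e^{-sn}.
\end{equation*}
Fewer than $e^{sn}$ sets are selected. The complement $A_n$ of their union satisfies
\begin{equation}\label{eq_light}
  \mu_0(A_n\cap V)\le e^{-sn}\qquad\text{for all }V\in\UC^{(n)}.
\end{equation}
Form a partition refining $\UC^{(n)}$ from the sets $V_i\setminus\bigcup_{j<i}V_j$ and at most $m^n$ Borel subsets of $A_n$. Conditioning on $\{A_n,X_0\setminus A_n\}$ gives
\begin{equation*}
  H_{\mu_0}(\UC^{(n)})\le\log2+sn+\mu_0(A_n)\,n\log m.
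\end{equation*}
Thus $\mu_0(A_n)\ge(s'-s)/\log m$ for infinitely many $n$. Along an infinite set $S$ of such $n$, the indicator functions of $A_n$ converge weakly in $L^2(\mu_0)$ to a function $g\ge0$ with $\int g\,d\mu_0>0$.

Now let $X_0=\bigcup_jZ_j$. Choose a union $W_{j,n}\supset Z_j$ of at most $N_n(Z_j)$ members of $\UC^{(n)}$ and put $Z_j':=\bigcap_nW_{j,n}$. These Borel sets cover $X_0$, so $c:=\int_{Z_j'}g\,d\mu_0>0$ for some $j$. By weak convergence and \eqref{eq_light}, all large $n\in S$ satisfy
\begin{equation*}
  c/2\le\mu_0(A_n\cap Z_j')\le N_n(Z_j)e^{-sn}.
\end{equation*}
Hence $c_S(Z_j)\ge s$. Since $S$ does not depend on the cover $(Z_j)$, we get $h_S\ge s$.

\emph{Step 3: $h_S\le F$ for every $S$.} Let $0<s<h_S$. Call a set \emph{negligible} if it is contained in a countable union of sets $Z$ with $c_S(Z)\le s$. Then $X_0$ is not negligible. Remove from $X_0$ all negligible atoms of all the partitions $\BC_n$, and call the remaining set $Y$. Only countably many atoms are removed, so $X_0\setminus Y$ is negligible and $Y\ne\emptyset$. If an atom $B$ of some $\BC_n$ meets $Y$, then $B$ is not negligible, and hence neither is $B\cap Y$. In particular,
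\begin{equation}\label{eq_big}
  c_S(B\cap Y)>s\qquad\text{for every atom }B\text{ that meets }Y.
\end{equation}

We construct integers $0=n_0<n_1<\cdots$ and probability measures $\nu_k$ supported on finite subsets of $Y$. Let $\nu_0$ be a Dirac measure at a point of $Y$. Given $n_k$ and $\nu_k$, consider the finitely many $B\in\BC_{n_k}$ with $\nu_k(B)>0$. Since \eqref{eq_big} concerns a lower limit along $S$, there is one $n=n_{k+1}\in S$, larger than $n_k$, with $N_n(B\cap Y)>1+mne^{sn}$ for all these $B$. Lemma \ref{lem_greedy} with $\theta=e^{-sn}$ yields finite sets $E_B\subset B\cap Y$. With $\tau_B$ the uniform distribution on $E_B$, put
\begin{equation*}
  \nu_{k+1}:=\sum_B\nu_k(B)\,\tau_B.
\end{equation*}
Then $\nu_{k+1}(V)\le e^{-sn_{k+1}}$ for $V\in\UC^{(n_{k+1})}$. Also, $\nu_{k+1}$ agrees with $\nu_k$ on $\BC_{n_k}$, and hence on $\UC^{(n_j)}$ for $1\le j\le k$. By induction,
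\begin{equation*}
  \nu_k(V)\le e^{-sn_j}\qquad\text{for }V\in\UC^{(n_j)},\ 1\le j\le k.
\end{equation*}
As the sets $V$ are open, these bounds pass to any weak$^*$ limit point $\nu$ of $(\nu_k)$. Thus \eqref{eq_frost} holds along $\{n_1,n_2,\dots\}$, and $F\ge s$.

The three steps together give the assertion.
\end{proof}

\begin{theorem}\label{thm_main}
Every topological NDS satisfies
\begin{equation*}
  \sup_{\mu_\infty}h(f_\infty,\mu_\infty)=h_{\syn}(f_\infty)=\sup_{\UC_\infty\in\Lb}\ \sup_S\ h_S(f_\infty;\UC_\infty).
\end{equation*}
Moreover,
\begin{equation}\label{eq_chain}
  \hB(f_\infty)\le h_{\syn}(f_\infty)\le\hP(f_\infty)\le h_{\tp}(f_\infty).
\end{equation}
\end{theorem}

\begin{proof}
Take the supremum over $\UC_\infty\in\Lb$ in Proposition \ref{prop_local} and use Theorem \ref{thm_cover}. The outer inequalities in \eqref{eq_chain} hold by definition. The middle one holds because a lower limit along $S$ is at most the upper limit along $\N$.
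\end{proof}

Each inequality in \eqref{eq_chain} can be strict; see Remark \ref{rem_bowen}, Example \ref{ex_packing} and Theorem \ref{thm_qp}, respectively.

\subsection{Systems with a full variational principle}

In this subsection $X_\infty$ is assumed to be uniformly totally bounded.

\begin{definition}
Let $s>0$. A nonempty compact set $K\subset X_0$ is \emph{$s$-homogeneous} if there is $\ep>0$ with the following property. For any finitely many open sets $O_1,\dots,O_r$ meeting $K$, there are infinitely many $n$ such that
\begin{equation*}
  r_{\sep}(n,\ep,K\cap O_j)>e^{sn}\qquad\text{for all }j=1,\dots,r.
\end{equation*}
\end{definition}

\begin{theorem}\label{thm_crit}
Let $X_\infty$ be uniformly totally bounded.
\begin{enumerate}
\item[(i)] If $K$ is $s$-homogeneous, then $h(f_\infty,\mu_\infty)\ge s$ for a residual set of initial measures $\mu_0\in\MC(K)$.
\item[(ii)] If $0<s<h_{\syn}(f_\infty)$, then an $s$-homogeneous set exists.
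\end{enumerate}
Consequently, \eqref{eq_fvp} holds if and only if there is an $s$-homogeneous set for every $s\in(0,h_{\tp}(f_\infty))$.
\end{theorem}

\begin{proof}
(i) Let $\ep$ be as in the definition, and choose $\UC_\infty\in\Lb$ with members of diameter at most $\ep/2$. The closure of any $V\in\UC^{(n)}$ then contains at most one point of an $(n,\ep)$-separated set. For $N\in\N$ the set
\begin{equation*}
  G_N:=\bigcup_{n\ge N}\big\{\nu\in\MC(K):\nu(\overline V)<e^{-sn}\text{ for all }V\in\UC^{(n)}\big\}
\end{equation*}
is open. To see that it is dense, take a finitely supported measure $\sum_jp_j\delta_{x_j}$ on $K$ and small balls $O_j$ around the $x_j$. For some $n\ge N$, each $K\cap O_j$ contains an $(n,\ep)$-separated set with more than $e^{sn}$ points. Replacing $\delta_{x_j}$ by the uniform distribution on this set gives a nearby element of $G_N$. Every $\mu_0\in\bigcap_NG_N$ satisfies \eqref{eq_frost} for an infinite $S$. Hence $h(f_\infty,\mu_\infty)\ge h(f_\infty,\mu_\infty;\UC_\infty)\ge s$ by Theorem \ref{thm_cover}.

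(ii) By Proposition \ref{prop_local}, there are $\UC_\infty$, $\nu$ and $S$ satisfying \eqref{eq_frost} with an exponent $s'>s$. Let $K$ be the support of $\nu$, and let $\ep$ be a Lebesgue number of $\UC_\infty$. If an open set $O$ meets $K$, then $\nu(O)>0$, and \eqref{eq_Nsep} gives
\begin{equation*}
  r_{\sep}(n,\ep,K\cap O)\ge N_n(K\cap O,\UC_\infty)\ge\nu(O)e^{s'n}>e^{sn}
\end{equation*}
for all large $n\in S$. Thus $K$ is $s$-homogeneous.

The last assertion follows from (i), (ii) and Theorem \ref{thm_main}.
\end{proof}

\begin{corollary}\label{cor_glue}
Let $X_\infty$ be uniformly totally bounded, and assume:
\begin{enumerate}
\item[(G)] For every nonempty open $O\subset X_0$ and $\ep>0$ there is $p\in\N$ such that for each $x\in X_0$ some $y\in O$ satisfies $d_i(f_0^i(x),f_0^i(y))\le\ep$ for all $i\ge p$.
\end{enumerate}
Then $h(f_\infty,\mu_\infty)=h_{\tp}(f_\infty)$ for a residual set of $\mu_0\in\MC(X_0)$.
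\end{corollary}

\begin{proof}
Let $0<s<h_{\tp}(f_\infty)$, and choose $\ep>0$ with $\limsup_n\frac1n\log r_{\sep}(n,3\ep,X_0)>s$. Given nonempty open sets $O_1,\dots,O_r$, take $p$ as in (G) for all of them. Cover $X_0$ by finitely many sets, say $C$, of $d^{(p)}$-diameter less than $3\ep$. For $n>p$, one of these sets contains an $(n,3\ep)$-separated set with at least $r_{\sep}(n,3\ep,X_0)/C$ points. Any two of these points are at least $3\ep$ apart at some time in $[p,n)$. The points of $O_j$ assigned to them by (G) are therefore $(n,\ep)$-separated, and
\begin{equation*}
  r_{\sep}(n,\ep,O_j)\ge r_{\sep}(n,3\ep,X_0)/C\qquad\text{for all }n>p\text{ and all }j.
\end{equation*}
So $X_0$ is $s$-homogeneous. Apply Theorem \ref{thm_crit}(i) to a sequence of exponents increasing to $h_{\tp}(f_\infty)$.
\end{proof}

\begin{remark}
Condition (G) holds if the system is \emph{topologically exact}, i.e., if for every nonempty open $O\subset X_0$ there is $p$ with $f_0^p(O)=X_p$. This includes every equicontinuous sequence of $C^1$ maps of a closed connected Riemannian manifold that expand all tangent vectors at least by a common factor $c>1$. Indeed, by path lifting, the image of an $r$-ball under $f_0^p$ contains a ball of radius $c^pr$.
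\end{remark}

\subsection{Counterexamples}

For periodic sequences, \eqref{eq_fvp} follows from the classical variational principle for the period map. We now show that it fails for quasi-periodic ones. Let $\T:=\R/\Z$, and let $\widehat\R:=\R\cup\{\infty\}$ be the projective line, metrized by $\arctan:\widehat\R\to\R/\pi\Z$. We give the torus $X:=\T\times\widehat\R$ the maximum metric.

\begin{theorem}\label{thm_qp}
There are an irrational number $\alpha$ and a real-analytic map $\Phi:\T\times X\to X$ such that the NDS $f_n:=\Phi(n\alpha,\cdot)$ satisfies
\begin{equation*}
  h_{\tp}(f_\infty)\ge\tfrac34\log2\qquad\text{and}\qquad\hP(f_\infty)=0.
\end{equation*}
In particular, every IMS of this system has metric entropy zero.
\end{theorem}

\begin{proof}
\emph{Step 1: The construction.} Let $q_1:=2$, $q_{j+1}:=2^{q_j}$ and $\alpha:=\sum_j1/q_j$. This number is irrational, as its binary expansion is not eventually periodic. Modulo $1$, $q_j\alpha$ equals a number $\ep_j\in(0,2q_j2^{-q_j}]$. Define
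\begin{equation*}
  \varphi(\theta):=\sum_{j\ge1}\frac1j\big(\cos2\pi q_j\theta-\cos2\pi q_j(\theta+\alpha)\big).
\end{equation*}
On the strip $|\operatorname{Im}\theta|\le y$, the $j$-th term is at most $2\pi\ep_je^{2\pi q_jy}$ in modulus. The series converges uniformly there if $e^{2\pi y}<2$, so $\varphi$ is real-analytic. Put
\begin{equation*}
  \Phi(\theta,x,u):=\big(x+\beta(u)\sin2\pi x,\ u+\varphi(\theta)\big),\qquad\beta(u):=\frac{20}{1+u^2}.
\end{equation*}
This map is real-analytic, also at $u=\infty$, and $f_\infty$ is equicontinuous by compactness. After $i$ steps the second coordinate has been translated by
\begin{equation*}
  s_i:=\sum_{n<i}\varphi(n\alpha)=\sum_{j\ge1}\frac1j\big(1-\cos2\pi q_ji\alpha\big).
\end{equation*}
Let $a_k:=\sum_{j\le k}1/j$ and $\psi_k(\theta):=\sum_{j\le k}j^{-1}\cos2\pi q_j\theta$. Then $a_k\to\infty$, $\int_\T\psi_k^2\le\pi^2/12<1$, and
\begin{equation}\label{eq_si}
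  0\le s_i-a_k+\psi_k(i\alpha)\le2\pi i\sum_{j>k}\ep_j.
\end{equation}

\emph{Step 2: The packing entropy.} By \eqref{eq_si}, $s_i\le M$ implies $\psi_k(i\alpha)\ge a_k-M$. By equidistribution of $(i\alpha)$ and Chebyshev's inequality, the set $\{i:s_i\le M\}$ has upper density at most $(a_k-M)^{-2}$ whenever $a_k>M$. So it has density zero for every $M$.

Fix $R\in\N$ and put $Z_R:=\T\times[-R,R]$ and $b_i:=\max_{|u|\le R}\beta(u+s_i)$. The $b_i$ are bounded and tend to zero outside a set of density zero. Hence
\begin{equation*}
  \Lambda_n:=\prod_{i<n}(1+2\pi b_i)=e^{o(n)}.
\end{equation*}
Let $C:=\sup|\beta'|$. For initial points $(x,u),(x',u')\in Z_R$, the first coordinates of the trajectories satisfy
\begin{equation*}
  |x_{i+1}-x_{i+1}'|\le(1+2\pi b_i)|x_i-x_i'|+C|u-u'|,
\end{equation*}
with distances taken in $\T$. The real second coordinates always differ by $u-u'$. Therefore
\begin{equation*}
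  d^{(n)}\big((x,u),(x',u')\big)\le\Lambda_n\big(|x-x'|+(1+Cn)|u-u'|\big).
\end{equation*}
Thus $N_n(Z_R,\UC_\infty)=O(n\Lambda_n^2)=e^{o(n)}$ for every $\UC_\infty\in\Lb$. On the remaining circle $\T\times\{\infty\}$ all $f_n$ are the identity. Hence $\hP(f_\infty)=0$, and all IMS have entropy zero by Theorem \ref{thm_main}.

\emph{Step 3: The topological entropy.} Let $k\ge2$ and $q:=q_{k+1}$. The number $\alpha_k:=\sum_{j\le k+1}1/q_j$ is a reduced fraction with denominator $q$, and $|\alpha-\alpha_k|\le2^{1-q}$. Since $\psi_k^2$ is a trigonometric polynomial of degree $2q_k<q$, the mean of $\psi_k(i\alpha_k)^2$ over $0\le i<q$ equals $\int\psi_k^2<1$. So $|\psi_k(i\alpha_k)|\le2$ for at least $3q/4$ of these $i$.

For $i<q$, both $|\psi_k(i\alpha)-\psi_k(i\alpha_k)|$ and the right-hand side of \eqref{eq_si} are $O(q^22^{-q})$. Consequently, for large $k$, the set
\begin{equation*}
  G:=\{0\le i<q:|s_i-a_k|\le3\}
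\end{equation*}
has at least $3q/4$ elements.

Consider the trajectories starting in $\T\times\{-a_k\}$. At time $i$, their first coordinate is moved by the surjective circle map $x\mapsto x+\beta(s_i-a_k)\sin2\pi x$. For $i\in G$ we have $\beta(s_i-a_k)\ge2$, so this map sends each of the arcs $J_0:=[0,1/4]$ and $J_1:=[1/2,3/4]$ onto $\T$. Choosing preimages backwards from time $q$, we find for each $\omega\in\{0,1\}^G$ a trajectory with $x_i\in J_{\omega_i}$ for all $i\in G$. The two arcs have distance $1/4$, so $r_{\sep}(q,1/4,X)\ge2^{3q/4}$. Letting $k\to\infty$ completes the proof.
\end{proof}

\begin{remark}
The proof uses a chaotic region that is visited by different points at different times. This mechanism appears in an example of Balibrea and Oprocha \cite[Thm.~4]{BOp}: a sequence built from two piecewise affine interval maps, with positive topological entropy, for which $1$ is fixed and all other trajectories converge to $0$. That system also violates \eqref{eq_fvp}. Indeed, if $\lambda$ is a Lebesgue number of $\UC_\infty$, the sets $\{1\}$ and $\{x:f_0^n(x)<\lambda\text{ for all }n\ge N\}$, $N\in\N$, cover the interval and have bounded covering numbers, so $\hP=0$. In the arXiv version of \cite[Sec.~4]{Ka2}, the same system is said to satisfy \eqref{eq_fvp}, with Lebesgue measure having entropy $\log3$. The lower bound given there is a sum over atoms of total measure $2^{-n}/3$, and this factor is omitted when the sum is evaluated.
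\end{remark}

The next example shows that \eqref{eq_fvp} cannot be repaired by replacing $h_{\tp}$ with the packing entropy.

\begin{example}\label{ex_packing}
Let $t_k:=(k+1)!$, and let $v_0,v_1,\dots$ list every finite binary word infinitely often. We define sets $W_k\subset\{0,1\}^{t_k}$, starting with $W_0:=\{0,1\}$. Given $W_k$, choose $u_k\in W_k$, beginning with $v_k$ if this is possible. Let $W_{k+1}$ consist of all extensions of $u_k$ to length $t_{k+1}$, together with the other words of $W_k$ extended by zeros. Let $X_0$ be the compact set of one-sided sequences that have a prefix in every $W_k$. Let $X_n$ be its $n$-th image under the shift, with the usual metric, and let $f_n$ be the shift.

Every nonempty cylinder of $X_0$ contains at least $2^{t_{k+1}-t_k}$ prefixes of length $t_{k+1}$ for infinitely many $k$. In a countable cover of $X_0$, the closure of some member contains such a cylinder by Baire's theorem, and taking closures does not create new prefixes. Using the covers by the first symbol, we get $\hP(f_\infty)=\log2$.

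Now fix $\UC_\infty\in\Lb$ and $S$. There is $p$ such that, for all $n$, the cylinders of length $n+p$ refine $\UC^{(n)}$. Define $k(n)$ by $t_{k(n)}\le n+p<t_{k(n)+1}$. Passing to an infinite subset of $S$ does not decrease $h_S$. So we may assume that $u_{k(n)-1}$ and $u_{k(n)}$ converge along $S$ to sequences $y$ and $z$. Let $Z$ be the part of $X_0$ in a cylinder of the full shift that contains neither $y$ nor $z$. For large $n\in S$, no point of $Z$ begins with $u_{k(n)-1}$ or $u_{k(n)}$. The points of $Z$ then vanish at all positions $i$ with $t_{k(n)-1}\le i<t_{k(n)+1}$, whence
\begin{equation*}
  N_n(Z,\UC_\infty)\le2^{t_{k(n)-1}}=e^{o(n)}.
\end{equation*}
Countably many such $Z$ cover $X_0\setminus\{y,z\}$. Thus $h_S=0$, and $h_{\syn}(f_\infty)=0$.
\end{example}

\section{Nonstationary subshifts of finite type}\label{sec_nsft}

Let $\AC_i=\{1,\dots,l_i\}$, $i\ge0$, be alphabets with $l:=\sup_il_i<\infty$, and let $L_i$ be $l_i\times l_{i+1}$ matrices with entries in $\{0,1\}$ and without zero rows or columns. These are the standing assumptions of \cite[Sec.~4]{KLa}. We consider only words $x_k\dots x_n$ with $x_i\in\AC_i$ and $(L_i)_{x_ix_{i+1}}=1$, and write $w(k,n)$ for their number. With $L^{(k,n)}:=L_k\cdots L_{n-1}$, the entry $L^{(k,n)}_{ab}$ counts the words with $x_k=a$ and $x_n=b$.

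Let $\Sigma^k$ be the space of infinite words $x_kx_{k+1}\dots$. The distance of two distinct points is $1$ if $x_k\ne y_k$, and $1/w(k,r)$ if their longest common prefix ends at position $r$. The shifts $\sigma_k:\Sigma^k\to\Sigma^{k+1}$ form a topological NDS, called an NSFT, and
\begin{equation}\label{eq_htop}
  h_{\tp}(\sigma_\infty)=\limsup_{n\to\infty}\frac1n\log w(0,n)
\end{equation}
by \cite[Prop.~4.1 and Thm.~4.5]{KLa}. The NSFT is \emph{primitive} if for each $k$ there is $n>k$ such that all entries of $L^{(k,n)}$ are positive. We write $[x_k\dots x_n]\subset\Sigma^k$ for cylinder sets and $\PC_k^n$ for the partition they form.

\subsection{Measures of maximal entropy}

We begin by eliminating the metrics from the problem.

\begin{lemma}\label{lem_cyl}
The spaces $\Sigma^k$ are uniformly totally bounded. For each $\UC_\infty\in\Lb$ there is $C$ such that, for all $n$, every element of $\PC_0^{n-1}$ is covered by $C$ members of $\UC^{(n)}$. Every IMS satisfies
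\begin{equation}\label{eq_hcyl}
  h(\sigma_\infty,\mu_\infty)=\limsup_{n\to\infty}\frac1nH_{\mu_0}(\PC_0^n).
\end{equation}
\end{lemma}

\begin{proof}
Given $\lambda>0$, let $p_i$ be the least $p\ge i$ for which $w(i,p)>1/\lambda$ or $\PC_i^p$ consists of singletons. It exists, because the second alternative eventually occurs if $w(i,\cdot)$ is bounded. The elements of $\PC_i^{p_i}$ have diameter less than $\lambda$, and their number is at most $C:=l\lceil1/\lambda\rceil$. This proves the first assertion.

Let $\lambda$ be a Lebesgue number of $\UC_\infty$, and choose $i<n$ with $p_i$ maximal. Then $p_i\ge n-1$, and $\PC_0^{p_i}$ refines $\UC^{(n)}$. Each element of $\PC_0^{n-1}$ contains at most $w(i,p_i)\le C$ elements of $\PC_0^{p_i}$, which proves the second assertion. It follows that $H_{\mu_0}(\UC^{(n)})\le H_{\mu_0}(\PC_0^{n-1})+\log C$, so Theorem \ref{thm_cover} gives ``$\le$'' in \eqref{eq_hcyl}. The reverse inequality holds because the sequence $(\PC_k^k)_{k\ge0}$ is admissible.
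\end{proof}

\begin{definition}
The \emph{exponent} of a point $x\in\Sigma^0$ is
\begin{equation*}
  \chi(x):=\inf_{k\ge0}\ \limsup_{n\to\infty}\frac1n\log L^{(k,n)}_{x_kx_n}\ \in[0,\log l].
\end{equation*}
\end{definition}

\begin{theorem}\label{thm_nsft}
For every NSFT,
\begin{equation*}
  \max_{\mu_\infty}h(\sigma_\infty,\mu_\infty)=\max_{x\in\Sigma^0}\chi(x)=\hP(\sigma_\infty),
\end{equation*}
and both maxima are attained. In particular, \eqref{eq_fvp} holds if and only if $\chi(x)=h_{\tp}(\sigma_\infty)$ for some $x\in\Sigma^0$.
\end{theorem}

\begin{proof}
Put $\chi^*:=\sup_x\chi(x)$.

\emph{Step 1: $\hP(\sigma_\infty)\le\chi^*$.} For $s>\chi^*$, the countably many sets
\begin{equation*}
  Z_{k,N}:=\big\{x:L^{(k,n)}_{x_kx_n}\le e^{sn}\text{ for all }n\ge N\big\},\qquad N>k,
\end{equation*}
cover $\Sigma^0$. For $n\ge N$, the set $Z_{k,N}$ meets at most $w(0,k)\,l\,e^{sn}$ elements of $\PC_0^n$. Lemma \ref{lem_cyl} yields $\hP(\sigma_\infty)\le s$.

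\emph{Step 2: Some $x$ has $\chi(x)=\chi^*$.} Take points $x^j$ with $\chi(x^j)\to\chi^*$. Among any $l+1$ of them, two agree at infinitely many positions, by the pigeonhole principle. By Ramsey's theorem we can pass to a subsequence in which any two points agree at infinitely many positions. Choose inductively $0=a_1<b_1<a_2<b_2<\cdots$ such that
\begin{equation*}
  L^{(a_j,b_j)}_{x^j_{a_j}x^j_{b_j}}\ge e^{(\chi(x^j)-1/j)b_j}\qquad\text{and}\qquad x^j_{a_{j+1}}=x^{j+1}_{a_{j+1}}.
\end{equation*}
Let $x\in\Sigma^0$ agree with $x^j$ on $[a_j,a_{j+1}]$ for every $j$. If $k\le a_j$, prefixing $x_k\dots x_{a_j}$ to words shows that
\begin{equation*}
  L^{(k,b_j)}_{x_kx_{b_j}}\ge L^{(a_j,b_j)}_{x_{a_j}x_{b_j}}.
\end{equation*}
Hence $\chi(x)\ge\chi^*$.

\emph{Step 3: Some IMS has entropy at least $\chi^*$.} For this $x$, choose $0=n_0<n_1<\cdots$ such that at least $e^{(\chi^*-1/j)n_j}$ words lead from $x_{n_{j-1}}$ at position $n_{j-1}$ to $x_{n_j}$ at position $n_j$. For each $j$, pick one of these words uniformly at random, independently of the others. Let $\mu_0$ be the law of the resulting point of $\Sigma^0$. Then $H_{\mu_0}(\PC_0^{n_j})\ge(\chi^*-1/j)n_j$, so $h(\sigma_\infty,\mu_\infty)\ge\chi^*$ by \eqref{eq_hcyl}.

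By Theorem \ref{thm_main}, no IMS has entropy larger than $\hP(\sigma_\infty)$. This completes the proof.
\end{proof}

\begin{corollary}\label{cor_prim}
The following assertions hold:
\begin{enumerate}
\item[(i)] For every primitive NSFT, $h(\sigma_\infty,\mu_\infty)=h_{\tp}(\sigma_\infty)$ for a residual set of initial measures.
\item[(ii)] Every NSFT with $l\le2$ satisfies \eqref{eq_fvp}.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) If all entries of $L^{(k,p)}$ are positive, then $\sigma_0^p$ maps every cylinder $[x_0\dots x_k]$ onto $\Sigma^p$. So the system is topologically exact, and Corollary \ref{cor_glue} applies.

(ii) By (i), we may assume that there is $k$ such that each $L^{(k,n)}$, $n>k$, has a zero entry. A positive row of $L^{(k,n)}$ stays positive when $n$ increases. Hence one fixed row, say row $a$, contains a zero for all $n>k$. For these $n$ we have $l_n=2$, and exactly one symbol of $\AC_n$ can be reached from $a$. Rename this symbol $2$. Then $(L_n)_{21}=0$ for $n>k$, so $w(0,n)=O(n)$, and $h_{\tp}(\sigma_\infty)=0$ by \eqref{eq_htop}.
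\end{proof}

In the examples below, $(L_i)$ is a concatenation of blocks. The $k$-th block occupies the positions $t_k\le i<t_{k+1}$, where $t_1=0$, and its definition involves the number $T_k:=k(t_k+1)$. Thus $t_k/T_k\to0$, and the number $\kappa(n)$ of blocks begun before time $n$ is $O(\log n)$. We use the $3\times3$ identity matrix $I$ and the matrices
\begin{equation*}
  A=\begin{pmatrix}1&1&0\\1&1&0\\0&0&1\end{pmatrix},\quad
  B=\begin{pmatrix}1&0&0\\0&1&1\\0&1&1\end{pmatrix},\quad
  R=\begin{pmatrix}1&1&0\\0&0&1\\0&0&1\end{pmatrix}.
\end{equation*}

\begin{example}
We show that \eqref{eq_fvp} can fail for $l=3$. Let the $k$-th block consist of $R$, followed by $T_k$ copies of $I$, then $T_k$ copies of $A$, and then $T_k$ copies of $B$. Let $a(n)$ and $b(n)$ count the $i<n$ with $L_i=A$ and $L_i=B$, respectively. The upper limits of $a(n)/n$, $b(n)/n$ and $(a(n)+b(n))/n$ are $1/2$, $1/3$ and $2/3$. The row sums give $w(0,n)\le3\cdot2^{a(n)+b(n)+\kappa(n)}$. Also $w(0,t_{k+1})\ge4^{T_k}$, because the second column of $A^{T_k}$ and the second row of $B^{T_k}$ both have sum $2^{T_k}$. Hence $h_{\tp}(\sigma_\infty)=\frac23\log2$.

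A word with $x_{t_k}\ne1$ moves to $3$, stays there until the copies of $B$ begin, and then stays in $\{2,3\}$. In particular, $x_{t_{k+1}}\ne1$. From position $t_k$ on, such words branch only at copies of $B$. So $\chi(x)\le\frac13\log2$ if $x_{t_k}\ne1$ for some $k$.

Suppose instead that $x_{t_k}=1$ for all $k$. Then $x$ never takes the value $3$, and it equals $1$ throughout each run of $B$'s. By the preceding description, a word $y_0\dots y_n$ with $y_n=x_n$ has $y_{t_k}=1$ for all $t_k\le n$, and it too equals $1$ throughout the runs of $B$'s. There are at most $2^{a(n)+\kappa(n)}$ such words, so $\chi(x)\le\frac12\log2$. Equality holds for $x=111\dots$, since $(A^{T})_{11}=2^{T-1}$. By Theorem \ref{thm_nsft},
\begin{equation*}
  \max_{\mu_\infty}h(\sigma_\infty,\mu_\infty)=\tfrac12\log2<\tfrac23\log2=h_{\tp}(\sigma_\infty).
\end{equation*}
\end{example}

\begin{example}
With four symbols, let the $k$-th block consist of $R'$ and $T_k$ copies of $D$, where
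\begin{equation*}
  R'=\begin{pmatrix}1&1&1&0\\0&0&0&1\\0&0&0&1\\0&0&0&1\end{pmatrix},\qquad
  D=\begin{pmatrix}1&0&0&0\\0&1&1&0\\0&1&1&0\\0&0&0&1\end{pmatrix}.
\end{equation*}
From $w(0,t_{k+1})\ge2^{T_k}$ and $w(0,n)\le4\cdot3^{\kappa(n)}2^n$ we get $h_{\tp}(\sigma_\infty)=\log2$. Every point other than $111\dots$ is eventually equal to $4$, so $\Sigma^0$ is countable. Given $\mu_0$ and $\eta>0$, choose a finite set $E$ with $\mu_0(E)>1-\eta$. Any sequence of partitions with at most $m$ elements satisfies
\begin{equation*}
  H_{\mu_0}(\PC^{(n)})\le\log2+\log\#E+\eta n\log m,
\end{equation*}
and therefore has entropy zero. Thus \eqref{eq_fvp} cannot be restored by choosing another class of partition sequences of bounded cardinality, such as any other admissible class in the sense of \cite{Ka1}.
\end{example}

\subsection{Parry measures}

Consider a primitive NSFT. Choose strictly positive vectors $\wB_n\in\R^{l_n}$ with entry sum $1$ and numbers $\lambda_n>0$ with $L_n\wB_{n+1}=\lambda_n\wB_n$; these exist by \cite[Lem.~4.2]{Fis}. Choose also a strictly positive $\vB\in\R^{l_0}$ with $\vB^t\wB_0=1$. The associated \emph{Parry IMS} is generated by
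\begin{equation}\label{eq_parry}
  \mu_0([x_0\dots x_n])=\frac{\vB_{x_0}(\wB_n)_{x_n}}{\lambda^{(0,n)}},\qquad\lambda^{(0,n)}:=\lambda_0\cdots\lambda_{n-1}.
\end{equation}
Under the hypotheses of \cite[Thm.~4.13 and 4.14]{KLa}, its entropy equals $h_{\tp}(\sigma_\infty)$. The next result shows that Corollary \ref{cor_prim}(i) cannot be proved with these measures.

\begin{theorem}\label{thm_parry}
The following assertions hold:
\begin{enumerate}
\item[(i)] For a primitive NSFT with $l\le2$, every Parry IMS has entropy $h_{\tp}(\sigma_\infty)$.
\item[(ii)] There is a primitive NSFT with $l=3$ and $h_{\tp}(\sigma_\infty)=\log2$ for which every Parry IMS has entropy zero.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $M_n$ and $m_n$ be the largest and the smallest column sum of $L^{(0,n)}$, with $M_0=m_0=1$. Each column sum of $L^{(0,n+1)}$ is the sum of one or two column sums of $L^{(0,n)}$, taken from different columns. Hence $m_{n+1}\ge m_n$ and $M_{n+1}\le M_n+m_n$, and so $M_n/m_n\le n+1$. Summing the entries in $L^{(0,n)}\wB_n=\lambda^{(0,n)}\wB_0$ gives
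\begin{equation*}
  \lambda^{(0,n)}\ge m_n\ge\frac{w(0,n)}{2(n+1)}.
\end{equation*}
By \eqref{eq_parry}, $H_{\mu_0}(\PC_0^n)\ge\log\lambda^{(0,n)}-\log\max_a\vB_a$. The assertion follows from \eqref{eq_htop} and \eqref{eq_hcyl}.

(ii) Let the $k$-th block consist of $J$, followed by $T_k$ copies of $A$ and $4^{T_k}$ copies of $Q$, where
\begin{equation*}
  J=\begin{pmatrix}1&1&1\\1&1&1\\1&1&1\end{pmatrix},\qquad
  Q=\begin{pmatrix}1&0&0\\1&0&0\\0&1&1\end{pmatrix}.
\end{equation*}
The sequence is primitive, since $J$ occurs infinitely often. From $w(0,t_k+1+T_k)\ge2^{T_k}$ and $w(0,n)\le3^{1+\kappa(n)}2^n$ we get $h_{\tp}(\sigma_\infty)=\log2$.

Let $\mu_\infty$ be a Parry IMS, and consider the random word $\xi_k:=x_{t_k+1}\dots x_{t_{k+1}}$. As $L_{t_{k+1}}=J$, the entries of $\wB_{t_{k+1}}$ are equal. So the measure of $[x_0\dots x_{t_{k+1}}]$ depends only on $x_0$. As $L_{t_k}=J$, every value of $\xi_k$ can follow every word $x_0\dots x_{t_k}$. Hence $\xi_k$ is uniformly distributed over its possible values.

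Of these values, $2^{T_k+1}$ begin with $1$ or $2$, and $4^{T_k}+1$ begin with $3$. The first case therefore has probability at most $2^{1-T_k}$. In the second case the word is determined by the position, if any, at which it leaves the symbol $3$. Such words have at most $j$ different prefixes of length $j$. Conditioning on the two cases, we see that a prefix of $\xi_k$ of length at most $n$ has entropy at most
\begin{equation*}
  \log2+2^{1-T_k}(T_k+1)\log2+\log n\le\log(8n).
\end{equation*}
The word $x_0\dots x_n$ consists of $x_0$ and $\kappa(n)$ such prefixes. Thus
\begin{equation*}
  H_{\mu_0}(\PC_0^n)\le\log3+\kappa(n)\log(8n)=O(\log^2n),
\end{equation*}
and $h(\sigma_\infty,\mu_\infty)=0$ by \eqref{eq_hcyl}.
\end{proof}

\begin{remark}\label{rem_bowen}
The NSFT in (ii) satisfies \eqref{eq_fvp} by Corollary \ref{cor_prim}, so $h_{\syn}(\sigma_\infty)=\log2$. On the other hand, $\log w(0,t_{k+1})=O(T_k)$, while $t_{k+1}\ge4^{T_k}$. By Lemma \ref{lem_cyl}, this gives $\hB(\sigma_\infty)=0$.
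\end{remark}

\section{Open questions}\label{sec_open}

Questions (2) and (3) of \cite[Sec.~5]{KLa} are not answered here, but by Corollary \ref{cor_fine} they are no longer needed to produce fine-scale sequences. Our results suggest the following further problems.
\begin{enumerate}
\item[(1)] In Theorem \ref{thm_qp}, all mass drifts towards the circle $u=\infty$. Does \eqref{eq_fvp} hold for every equicontinuous sequence of volume-preserving diffeomorphisms of a closed manifold?
\item[(2)] Is there a counterexample as in Theorem \ref{thm_qp} with surjective maps of the circle instead of the torus?
\item[(3)] Which systems, besides NSFT's and those satisfying (G), have an IMS of entropy $h_{\syn}(f_\infty)$?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AFi} P.~Arnoux, A.~M.~Fisher. \emph{Anosov families, renormalization and non-stationary subshifts}. Ergodic Theory Dynam. Systems 25 (2005), 661--709.
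\bibitem{BOp} F.~Balibrea, P.~Oprocha. \emph{Weak mixing and chaos in nonautonomous discrete systems}. Appl. Math. Lett. 25 (2012), 1135--1141.
\bibitem{Bis} A.~Bi\'s. \emph{Variational principles for nonautonomous dynamical systems}. arXiv:2603.07801.
\bibitem{Bow} R.~Bowen. \emph{Topological entropy for noncompact sets}. Trans. Amer. Math. Soc. 184 (1973), 125--136.
\bibitem{CMi} Z.~Chen, J.~J.~Miao. \emph{Nonautonomous dynamical systems II: Variational principles}. arXiv:2502.21149.
\bibitem{FHu} D.-J.~Feng, W.~Huang. \emph{Variational principles for topological entropies of subsets}. J. Funct. Anal. 263 (2012), 2228--2254.
\bibitem{Fis} A.~M.~Fisher. \emph{Nonstationary mixing and the unique ergodicity of adic transformations}. Stoch. Dyn. 9 (2009), 335--391.
\bibitem{JPr} H.~Joyce, D.~Preiss. \emph{On the existence of subsets of finite positive packing measure}. Mathematika 42 (1995), 15--24.
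\bibitem{Ju} Y.~Ju. \emph{Intermediate topological pressures and variational principles for nonautonomous dynamical systems}. arXiv:2601.00182.
\bibitem{Ka1} C.~Kawan. \emph{Metric entropy of nonautonomous dynamical systems}. Nonauton. Stoch. Dyn. Syst. 1 (2013), 26--52.
\bibitem{Ka2} C.~Kawan. \emph{Entropy of nonautonomous dynamical systems}. arXiv:1708.00815.
\bibitem{KLa} C.~Kawan, Y.~Latushkin. \emph{Some results on the entropy of non-autonomous dynamical systems}. Dyn. Syst. 31 (2016), 251--279; arXiv:1507.08590.
\bibitem{KMS} S.~Kolyada, M.~Misiurewicz, L.~Snoha. \emph{Topological entropy of nonautonomous piecewise monotone dynamical systems on the interval}. Fund. Math. 160 (1999), 161--181.
\bibitem{KSn} S.~Kolyada, L.~Snoha. \emph{Topological entropy of nonautonomous dynamical systems}. Random Comput. Dynam. 4 (1996), 205--233.
\bibitem{Liu} P.~Liu. \emph{The packing spectrum: interpolation between Hausdorff and packing dimensions}. arXiv:2610.10375.
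\bibitem{Lov} L.~Lov\'asz. \emph{On the ratio of optimal integral and fractional covers}. Discrete Math. 13 (1975), 383--390.
\bibitem{Rom} P.~P.~Romagnoli. \emph{A local variational principle for the topological entropy}. Ergodic Theory Dynam. Systems 23 (2003), 1601--1610.
\bibitem{Tol} X.~Tolsa. \emph{Analytic Capacity, the Cauchy Transform, and Non-homogeneous Calder\'on--Zygmund Theory}. Birkh\"auser, 2014.
\bibitem{Tri} C.~Tricot. \emph{Two definitions of fractional dimension}. Math. Proc. Cambridge Philos. Soc. 91 (1982), 57--74.
\bibitem{XZh} L.~Xu, X.~Zhou. \emph{Variational principles for entropies of nonautonomous dynamical systems}. J. Dynam. Differential Equations 30 (2018), 1053--1062.
\bibitem{ZZh} R.~Zhang, J.~Zhu. \emph{The variational principle for the packing entropy of nonautonomous dynamical systems}. Acta Math. Sci. 43 (2023).
\end{thebibliography}

\end{document}
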